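# Identifiability in Dynamic Networks of Finite Order with Partial Excitations and Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear dynamic networks in which some vertices are excited, some are measured, and the modules are strictly proper transfer functions of prescribed orders. For every topology, with or without loops, we give a necessary and sufficient condition for generic identifiability. Each vertex must be excited or measured, each vertex must lie on a walk from an excited to a measured vertex, and one specific two-vertex feedback loop must be absent. The vertex-disjoint path conditions known for modules of unrestricted order are not needed. The condition follows from a stronger theorem that assumes no knowledge of the topology or the orders: it lists all networks that reproduce the data with no larger total order than the true one. We also solve the allocation problem exactly. A connected network with $L\ge3$ vertices needs precisely $L$ actuators and sensors in total, and they can be placed in linear time.

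## I. Introduction

A dynamic network is a directed graph whose vertices carry signals and whose edges carry transfer functions, called modules [2], [3]. Two questions arise before such a model can be estimated. Do the available actuators and sensors determine the modules? And how few of them are enough?

When all vertices are measured, or all are excited, the first question is answered by rank and path conditions [4]–[6], and the second has been approached by graph covering [7]. With partial excitation and partial measurement, every vertex must be excited or measured [8], and further necessary conditions appear in [9], [10]. For acyclic networks, Cheng, Shi, Lestas and Van den Hof [1] gave sufficient conditions and a heuristic allocation method. For arbitrary topologies there are a rank test for local identifiability [11] and algebraic tests based on Gröbner bases [13], while a combinatorial characterization is known for separable networks [12]. Hansson [14] recently showed that generic local identifiability does not imply generic identifiability.

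These works treat each module as one free indeterminate. In particular, the necessity of the path conditions rests on competing modules of unrestricted order. An identification method such as output-error estimation, however, searches over modules of finite order. This is also the natural setting for the definition in [1], which compares two members of a parameterized model set and excludes a set of Lebesgue measure zero. Hansson [14] leaves open both the case of prescribed orders and the strictly proper case.

It is known that restricting the model class can reduce the excitation needed. This was shown for the estimation of local dynamics in [15], [16], and for undirected, fully measured networks in [17]. Minimal order was proposed as a criterion for network reconstruction in [18], where several minimal networks typically remain. To our knowledge, no exact graph condition was available for general directed networks of finite order.

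This paper gives such a condition for strictly proper modules, and it makes four contributions.

1. Theorem 1 characterizes generic identifiability for every topology, every choice of orders, and every placement of actuators and sensors.
2. Theorem 2 removes the knowledge of topology and orders. Apart from one explicit operation on pairs of vertices, a generic network is the only explanation of its data that has minimal total order.
3. Theorem 3 treats vertices that are neither excited nor measured. Locally, the only ambiguity they cause is a constant scaling.
4. Theorem 4 gives the minimum number of actuators and sensors, with a linear-time algorithm that attains it.

Feedback is the main difficulty, since the poles of a module inside a loop are generally not poles of the data. We weaken all modules except those of a suitable spanning forest, and prove that every competing network must follow this degeneration.

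Section II fixes the setting. Section III describes the one operation that produces ambiguity. Section IV states the main results, and Section V concludes. All proofs are collected in the appendix.

## II. Preliminaries and Dynamic Network Setup

### A. Notation

The submatrix of $A$ with rows $\mathcal I$ and columns $\mathcal J$ is $[A]_{\mathcal I,\mathcal J}$, and $\star$ stands for all indices. The *order* of a proper rational function of $z$ is the degree of its reduced denominator. Its *relative degree* is its order of vanishing at infinity.

### B. Graph Theory

Let $\mathcal G=(\mathcal V,\mathcal E)$ be a simple directed graph with $L$ vertices, none of them isolated. Cycles are allowed, and self-loops are not. The in-neighbors and out-neighbors of $j$ form the sets $\mathcal N_j^-$ and $\mathcal N_j^+$. Every vertex is considered reachable from itself, and so is its own ancestor and descendant. The words *component* and *forest* refer to the underlying undirected graph.

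### C. Dynamic Network Model

Let $\mathcal R$ and $\mathcal C$ be the sets of excited and measured vertices, with selection matrices $R$ and $C$. The network equations are

$$w=Gw+Rr,\qquad y=Cw .$$

Put $T=(I-G)^{-1}$. As in [1], identifiability is based on $[T]_{\mathcal C,\mathcal R}$, which we call the *data*. Disturbances play no role.

Each edge $(i,j)$ has a prescribed order $n_{ji}\ge1$ and carries the module

$$G_{ji}(z)=\frac{\beta_{ji}(z)}{\alpha_{ji}(z)},\qquad \alpha_{ji}\text{ monic},\quad \deg\beta_{ji}<\deg\alpha_{ji}=n_{ji}.$$

For non-edges, $G_{ji}=0$ and $n_{ji}=0$. Let $N=\sum n_{ji}$, and let $\theta\in\mathbb R^{2N}$ collect all coefficients. The characteristic polynomial

$$\chi=\det(I-G)\prod_{(i,j)\in\mathcal E}\alpha_{ji}$$

is monic of degree $N$, and $\chi T$ is a polynomial matrix. Let $\Theta$ be the nonempty open set on which $\chi$ and all $\alpha_{ji}$ have their roots in the open unit disc. The model set is $\mathcal M=\{G(z,\theta):\theta\in\Theta\}$.

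**Definition 1** (as in [1]). The set $\mathcal M$ is *generically identifiable* if, for almost all $\theta_0\in\Theta$ and all $\theta_1\in\Theta$,

$$[T(\theta_1)]_{\mathcal C,\mathcal R}=[T(\theta_0)]_{\mathcal C,\mathcal R}\ \Rightarrow\ G(\theta_1)=G(\theta_0).$$

A module is *generically locally identifiable* if it is determined in this way when $\theta_1$ is restricted to a neighborhood of $\theta_0$.

More generally, a *network on $\mathcal V$* is any $L\times L$ matrix with zero diagonal and strictly proper rational entries, possibly complex or unstable. Its *total order* is the sum of the orders of its entries.

## III. Private Edges and Resplittings

**Definition 2.** An edge $(e,m)$ is *private* if $e\in\mathcal R\setminus\mathcal C$, $m\in\mathcal C\setminus\mathcal R$, $\mathcal N_e^+=\{m\}$ and $\mathcal N_m^-=\{e\}$.

Across a private edge, the zeros of the forward module can be traded against the poles of a feedback module.

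**Lemma 1.** *Let $(e,m)$ be private, and put $\Psi=1/G_{me}-G_{em}$.*

1. *The rows of $[T]_{\star,\mathcal R}$ other than row $e$ depend on $G_{me}$ and $G_{em}$ only through $\Psi$.*
2. *Suppose, as is true for almost all $\theta$, that $G_{me}$ has relative degree one and that $\Psi$ has $k=n_{me}+n_{em}-1$ distinct finite poles. Write $\Psi=(z-\mu)/\kappa-\sum_{i=1}^k h_i$, with each $h_i$ strictly proper of order one. Then the strictly proper pairs of total order at most $k+1$ that yield $\Psi$ are exactly*

$$\frac1{G'_{me}}=\frac{z-\mu}{\kappa}-\sum_{i\notin\mathcal S}h_i,\qquad G'_{em}=\sum_{i\in\mathcal S}h_i,\qquad \mathcal S\subseteq\{1,\dots,k\}.\tag{1}$$

*Their orders are $k+1-|\mathcal S|$ and $|\mathcal S|$, and they all give the same $\chi$.*

Distinct private edges share no vertex, and the replacement (1) keeps all of them private. A *resplitting* of $G$ is a network obtained by choosing a pair (1) on every private edge. The network $G$ is one of its own resplittings.

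**Example 1.** Let $\mathcal V=\{1,2\}$, $\mathcal R=\{1\}$ and $\mathcal C=\{2\}$. The two stable networks

$$G_{21}=\frac{z\mp\frac12}{z^2\mp\frac z2-\frac18},\qquad G_{12}=\frac{1/8}{z\pm\frac12}$$

are resplittings of each other. Both give $T_{21}=(z^2-\frac14)/(z^3-\frac z2)$.

## IV. Identifiability Analysis in General Networks

### A. Necessary and Sufficient Condition

**Theorem 1.** *The model set $\mathcal M$ is generically identifiable if and only if the following conditions hold:*

(a) $\mathcal R\cup\mathcal C=\mathcal V$;

(b) *every vertex is reachable from $\mathcal R$ and reaches $\mathcal C$;*

(c) *no private edge $(e,m)$ has both $n_{me}\ge2$ and $(m,e)\in\mathcal E$.*

All three conditions can be checked in time $O(L+|\mathcal E|)$. Condition (c) is automatic for acyclic networks and for first-order modules.

**Corollary 1.** *For acyclic $\mathcal G$, the set $\mathcal M$ is generically identifiable if and only if all sources are excited, all sinks are measured, and $\mathcal R\cup\mathcal C=\mathcal V$.*

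For unrestricted orders, one needs in addition $|\mathcal N_j^-|$ vertex-disjoint paths from $\mathcal R$ to $\mathcal N_j^-$ for every $j$, and dually for $\mathcal N_j^+$ [1], [9]. The next example shows why this requirement disappears.

**Example 2.** Take the edges $(1,2),(2,3),(1,3)$, with $\mathcal R=\{1\}$ and $\mathcal C=\{2,3\}$. The path condition fails at vertex 3. The data are $G_{21}$ and $T_{31}=G_{31}+G_{32}G_{21}$, and the pair $(G_{32}+Q,\,G_{31}-QG_{21})$ fits them for every $Q$.

Now let all orders be one. The two poles of $T_{31}$ that do not belong to $G_{21}$ can be assigned to $G_{31}$ and $G_{32}$ in two ways, and their residues then fix both modules. The residue at the pole of $G_{21}$ gives one more equation, which generically rejects the wrong assignment.

If direct feedthrough were allowed, a constant term in $G_{32}$ could absorb this equation, and one in $G_{31}$ could match the value at infinity. Strict properness therefore cannot be dropped from Theorem 1.

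**Example 3.** In the complete directed graph on $L\ge3$ vertices, excite one vertex and measure the others. By Theorem 1, these $L-1$ transfer functions determine all $L(L-1)$ modules. The path conditions would require at least $2L-2$ actuators and sensors.

### B. Unknown Topology and Orders

Theorem 1 is derived from the following result, which is the core of the paper.

**Theorem 2.** *Suppose that (a) and (b) hold. For almost all $\theta$, a network $G'$ on $\mathcal V$ of total order at most $N$ has the same data as $G(\theta)$ if and only if it is a resplitting of $G(\theta)$.*

The competitor $G'$ may have any topology and any distribution of orders. So even when no order is prescribed, every spurious solution other than a resplitting has strictly larger total order than the true network.

**Corollary 2.** *Under (a) and (b), the following statements hold for almost all $\theta$.*

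1. *If there is no private edge, $G(\theta)$ is the unique network of minimal total order that reproduces the data.*
2. *If $\mathcal G$ is acyclic, $G(\theta)$ is the unique acyclic network of minimal total order that reproduces the data.*

The second statement holds because $\mathcal S\neq\emptyset$ in (1) creates a cycle. The first applies whenever all vertices are measured. For instance, a single actuator then determines the topology, the orders and the modules of a generic strongly connected network. Without the order criterion, this is impossible [3].

### C. Hidden Vertices and Local Identifiability

Call a vertex *hidden* if it is not in $\mathcal R\cup\mathcal C$. A *scaling* replaces $G$ by $SGS^{-1}$, where $S$ is a constant invertible diagonal matrix with $S_{ii}=1$ for $i\in\mathcal R\cup\mathcal C$. It preserves the data.

**Theorem 3.** *Suppose that (b) holds. For almost all $\theta$, the parameters near $\theta$ that give the same data are exactly those of the nearby scalings of $G(\theta)$. Hence $G_{ji}$ is generically locally identifiable if and only if neither $i$ nor $j$ is hidden.*

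Vertices that violate (b) do not affect the data and can be deleted first.

**Remark 1.** Theorems 1 and 3 answer the question left open in [14] for strictly proper modules of prescribed orders. All modules are generically locally identifiable exactly when (a) and (b) hold. This implies generic identifiability unless the network contains a loop of the kind in Example 1. In particular, the six-vertex counterexample of [14] has no private edge and is generically identifiable in the present setting.

### D. Allocation of Actuators and Sensors

Call a component of $\mathcal G$ *exceptional* if it consists of two vertices joined by two opposite edges, both of order at least two.

**Theorem 4.** *The minimum of $|\mathcal R|+|\mathcal C|$ over all generically identifiable allocations is $L$ plus the number of exceptional components. The following algorithm attains it in time $O(L+|\mathcal E|)$.*

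**Algorithm 1.**

1. In each strongly connected component that no edge enters, choose a vertex $s$ and excite it. Measure all vertices that were not chosen.
2. If an edge $(s,m)$ violates (c), exchange the roles of $s$ and $m$.
3. If $(m,s)$ now violates (c), measure $m$ as well.

## V. Conclusions

For strictly proper modules of finite order, generic identifiability under partial excitation and measurement has an exact graph characterization, and the optimal allocation is explicit. The same data also determine the topology and the orders, up to resplitting, among networks of minimal total order.

These results are generic and concern exact data. They do not address numerical conditioning, and they do not characterize identifiability against competitors of larger order. Direct feedthrough remains open, as does the finite ambiguity that may be left when vertices are hidden.

## Appendix

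The word *dually* refers to the transposition $(G,\mathcal R,\mathcal C)\mapsto(G^\top,\mathcal C,\mathcal R)$ of [1, Lemma 1], which transposes the data.

### A. Proof of Lemma 1

The signal $w_e$ occurs only in its own equation and in $w_m=G_{me}w_e$. Eliminating it leaves

$$\Psi w_m=r_e+\sum_{i\ne m}G_{ei}w_i,$$

together with the unchanged equations of the other vertices. This proves the first statement. It also gives $\det(I-G)=\pm G_{me}\Delta$, where $\Delta$ depends on the two modules only through $\Psi$.

For any strictly proper pair that yields $\Psi$, the function $1/G'_{me}=\Psi+G'_{em}$ has a simple pole at infinity. So the order of $G'_{me}$ is one plus the number of finite poles of $1/G'_{me}$, counted with multiplicity. Each finite pole of $\Psi$ is a pole of $1/G'_{me}$ or of $G'_{em}$. The total order is therefore at least $k+1$, with equality exactly in (1).

Finally, $\chi$ is $\pm\Delta\,\beta'_{me}\alpha'_{em}$ times the other denominators. The product $\beta'_{me}\alpha'_{em}$ is $\kappa$ times the monic denominator of $\Psi$, whatever $\mathcal S$ is. ∎

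### B. Proof of Theorem 2: Reductions and a Degeneration

The "if" part is Lemma 1. Appendices B–D prove the converse.

**Reduction to $\mathcal R\cap\mathcal C=\emptyset$.** In both $G$ and $G'$, replace each $v\in\mathcal R\cap\mathcal C$ by two vertices. A measured vertex $v^-$ inherits the incoming modules, and an excited vertex $v^+$ inherits the outgoing ones. Total orders do not change.

The input–output pairs of the new network arise from the old ones by the invertible substitution $r_{v^+}=w_v$, $w_{v^-}=w_v-r_v$, which does not involve the modules. So equality of data is preserved. Condition (b) still holds at all non-isolated vertices.

A new isolated measured vertex has a zero row in the data. Its signal then vanishes in $G'$ for all inputs, so deleting it from $G'$ preserves the remaining data. The same holds dually for isolated excited vertices. Once the theorem is proved for the remaining network, the remaining part of $G'$ has total order $N$, so the deleted vertices carry no modules.

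Finally, a private edge containing some $v^\pm$ cannot be resplit nontrivially in $G'$, since no module enters $v^+$ or leaves $v^-$. We may therefore assume that $\mathcal R$ and $\mathcal C$ partition $\mathcal V$.

**Arcs.** By partial fractions, a module of order $n$ with simple poles is a sum of $n$ first-order terms. Represent these terms by parallel *arcs*. An arc $a$ has a tail $u_a$, a head $v_a\neq u_a$, and the transfer function

$$g_a=\frac{\rho_a}{z-\lambda_a}.$$

Let $x=(\lambda_a,\rho_a)_a\in\mathbb C^{2N}$. Then $\chi=\det(I-G)\prod_a(z-\lambda_a)$, and we allow $\rho_a=0$. Define

$$\Phi(x)=\big(\chi,\ \chi[T]_{\mathcal C,\mathcal R}\big),\qquad P_{\mathcal I,\mathcal J}=\chi\det[T]_{\mathcal I,\mathcal J}\quad(|\mathcal I|=|\mathcal J|),$$

with $P_{\emptyset,\emptyset}=\chi$. We view $\Phi$ as a polynomial map into a space of coefficients.

**Lemma 2.** *For every network given by arcs, the following statements hold.*

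1. *The sum of the roots of $\chi$ is $\sum_a\lambda_a$.*
2. *$P_{\mathcal I,\mathcal J}$ is a polynomial. It vanishes at $\lambda_a$ if $u_a\in\mathcal I$ or $v_a\in\mathcal J$.*
3. *If $u_a\notin\mathcal I$ and $v_a\notin\mathcal J$, then $P_{\mathcal I,\mathcal J}(\lambda_a)=\pm\rho_a\,\partial_zP_{\mathcal I\cup\{u_a\},\mathcal J\cup\{v_a\}}(\lambda_a)$.*

*Proof.* The zero diagonal gives $\det(I-G)=1+O(z^{-2})$, which proves the first statement. By Jacobi's identity for complementary minors,

$$P_{\mathcal I,\mathcal J}=\pm\det[I-G]_{\mathcal V\setminus\mathcal J,\mathcal V\setminus\mathcal I}\ \prod_a(z-\lambda_a).$$

This determinant is affine in each $g_a$, which sits in row $v_a$ and column $u_a$. If that row or column is deleted, $g_a$ is absent. Otherwise its coefficient is, up to sign, the minor with that row and column deleted too. The other two statements follow. ∎

**A spanning forest.** For $m\in\mathcal C$, let $d(m)$ be the distance from $\mathcal R$ to $m$. For $e\in\mathcal R$, let $d(e)$ be the distance from $e$ to $\mathcal C$. These are finite by (b).

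The arcs from $\mathcal R$ to $\mathcal C$ cover exactly the vertices with $d=1$. Choose an inclusion-minimal subset that still covers them. It is a union of vertex-disjoint stars. For each measured $m$ with $d(m)\ge2$, add one arc into $m$ from a measured vertex at distance $d(m)-1$. Dually, add one arc out of each excited $e$ with $d(e)\ge2$.

The result is a spanning forest $\mathcal F$ with one star in each component. From now on, components, ancestors and descendants refer to $\mathcal F$. Write $\Pi(i,j)$ for the directed path from $i$ to $j$ in $\mathcal F$, if it exists.

Let $\mathcal F_{\mathcal C}$ be the set of forest arcs that are the only forest arc entering some measured vertex. Dually, let $\mathcal F_{\mathcal R}$ be the set of those that are the only forest arc leaving some excited vertex. The construction gives three self-dual properties.

- **(F1)** Every component meets both $\mathcal R$ and $\mathcal C$. For $e\in\mathcal R$ and $m\in\mathcal C$, the path $\Pi(e,m)$ exists if and only if $e$ and $m$ are in the same component. No forest arc runs from $\mathcal C$ to $\mathcal R$.
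- **(F2)** $\mathcal F=\mathcal F_{\mathcal C}\cup\mathcal F_{\mathcal R}$, because every arc of a star has a leaf as one of its ends.
- **(F3)** Each $m\in\mathcal C$ is reached from $\mathcal R$ by a forest path with $d(m)$ arcs, and dually.

Call the arcs outside $\mathcal F$ *weak*. Fix $2N$ complex numbers $\lambda_a,\hat\rho_a$ that are algebraically independent over $\mathbb Q$. Define $x(t)$ by these poles and the residues

$$\rho_a=\hat\rho_a\quad(a\in\mathcal F),\qquad \rho_a=t\hat\rho_a\quad(a\text{ weak}).$$

A superscript $0$ refers to $t=0$. Thus $\chi^0=\prod_a(z-\lambda_a)$. The entry $T^0_{ji}$ is the product of the $g_a$ along $\Pi(i,j)$, and is zero if there is no such path.

For a weak arc $a$, put $F_a=[T^0]_{\mathcal C,v_a}[T^0]_{u_a,\mathcal R}$. This matrix is nonzero, and its nonzero entries are monomials in the $g_b$ with $b\in\mathcal F$. In particular, $F_a(\lambda_a)\ne0$. Since $\dot T=T\dot GT$, a variation $\dot x$ at $x^0$ gives

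$$[\dot T]_{\mathcal C,\mathcal R}=D+\sum_{a\text{ weak}}\frac{\dot\rho_aF_a}{z-\lambda_a},\qquad D_{me}=T^0_{me}\sum_{b\in\Pi(e,m)}\Big(\frac{\dot\rho_b}{\rho_b}+\frac{\dot\lambda_b}{z-\lambda_b}\Big),\tag{2}$$

where $D_{me}=0$ if $\Pi(e,m)$ does not exist.

**Lemma 3.** *The differential of $\Phi$ at $x^0$ is injective, wherever the weak arcs are placed.*

*Proof.* Suppose $\dot\chi=0$ and $[\dot T]_{\mathcal C,\mathcal R}=0$. The residues of (2) at the weak poles give $\dot\rho_a=0$ for weak $a$. Then $\dot\chi=-\chi^0\sum_a\dot\lambda_a/(z-\lambda_a)$, so all $\dot\lambda_a$ vanish.

Hence $\sum_{b\in\Pi(e,m)}\dot\rho_b/\rho_b=0$ for all paths from $\mathcal R$ to $\mathcal C$. Every forest arc is such a path or the difference of two such paths. So $\dot x=0$. ∎

Fix disjoint closed discs centered at the $\lambda_a$. Let $\oint_a$ denote the integral over the boundary of the disc at $\lambda_a$, divided by $2\pi\mathrm i$.

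**Lemma 4.** *For small $t\ne0$, the polynomial $\chi$ is the least common denominator of the data.*

*Proof.* For $a\in\mathcal F$, the matrix $\oint_a[T]_{\mathcal C,\mathcal R}$ has a nonzero limit. For weak $a$, it equals $t\hat\rho_aF_a(\lambda_a)+O(t^2)$. So the data have a pole in each of the $N$ discs, while $\deg\chi=N$. ∎

**Passage to a generic point.** A competitor has only finitely many possible patterns of orders. The conclusion of Theorem 2 is therefore a first-order statement about $\theta$ with rational coefficients.

By quantifier elimination in algebraically closed fields, it suffices to verify this statement at one point whose coordinates are algebraically independent over $\mathbb Q$, in any algebraically closed field of characteristic zero. It then holds outside a proper algebraic subset of $\mathbb C^{2N}$, and hence for almost all real $\theta$. We use the point $x(t)$ in the field of convergent Puiseux series in $t$.

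Let $G'$ be a network over this field with the same data and with total order at most $N$. Its characteristic polynomial clears the denominators of the data. By Lemma 4, it equals $\chi$, and the total order is exactly $N$.

By Lemma 3, the coordinates of $\Phi(x(t))$ have transcendence degree $2N$ over $\mathbb Q$. So the $2N$ coefficients of $G'$ are algebraically independent, and its modules have simple poles. Thus $G'$ is given by $N$ arcs, with parameters $x'(t)$ and a map $\Phi'$ such that

$$\Phi'(x'(t))=\Phi(x(t)).\tag{3}$$

### C. Proof of Theorem 2: Convergence of the Competitor

All limits are taken as $t\to0$. For functions of $z$, they are locally uniform away from the points $\lambda_a$. A bounded Puiseux series has a limit.

**Proposition 1.** *The arcs of $G'$ can be labelled by the arcs of $G$ so that $x'(t)\to x^0$ and every forest arc has the same tail and head in both networks.*

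*Proof.* For $\mathcal I\subseteq\mathcal C$ and $\mathcal J\subseteq\mathcal R$, the polynomial $P_{\mathcal I,\mathcal J}$ is the same for both networks, by (3). It tends to $\chi^0\det[T^0]_{\mathcal I,\mathcal J}$. Write

$$A=[G']_{\mathcal C,\mathcal C},\quad B=[G']_{\mathcal C,\mathcal R},\quad H=[G']_{\mathcal R,\mathcal R},\quad K=[G']_{\mathcal R,\mathcal C}.$$

We call the arcs of these blocks $\mathcal C$-arcs, forward arcs, $\mathcal R$-arcs and backward arcs, respectively.

*Step 1: The poles of the non-forward arcs converge.* Let an arc $b$ of $G'$ have a measured tail $u$. By (F3), choose $e\in\mathcal R$ such that $\Pi(e,u)$ has $d(u)$ arcs. No walk from $e$ to $u$ in $\mathcal G$ is shorter, so $P_{\{u\},\{e\}}$ has degree at most $N-d(u)$. Its limit $\chi^0T^0_{ue}$ has exactly this degree, and its roots are among the $\lambda_a$.

By Lemma 2(2), $\lambda'_b$ is a root of $P_{\{u\},\{e\}}$. Hence $\lambda'_b\to\lambda_{\pi(b)}$ for some arc $\pi(b)$ of $G$. The same holds dually if $b$ has an excited head.

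*Step 2: If $b$ has an excited head, then $\pi(b)\notin\mathcal F_{\mathcal C}$. Dually, if $b$ has a measured tail, then $\pi(b)\notin\mathcal F_{\mathcal R}$.* Let $v\in\mathcal R$ be the head of $b$, and let $a$ be the only forest arc entering some $m\in\mathcal C$.

If $v$ is in the component of $m$, then $T^0_{mv}$ has a pole at $\lambda_a$. Otherwise, choose an excited $e$ in the component of $m$ and a measured $m'$ in the component of $v$. Then $\det[T^0]_{\{m,m'\},\{e,v\}}=\pm T^0_{me}T^0_{m'v}$ has a pole at $\lambda_a$.

In both cases, some $P_{\mathcal I,\mathcal J}$ with $v\in\mathcal J$ has a limit that is nonzero at $\lambda_a$. This polynomial vanishes at $\lambda'_b$, so $\pi(b)\ne a$.

*Step 3: $K\to0$.* Let $b$ run from $u\in\mathcal C$ to $v\in\mathcal R$. By Step 2 and (F2), $\pi(b)$ is weak.

If $u$ and $v$ are in the same component, take $\mathcal I=\mathcal J=\emptyset$. Otherwise, let $\mathcal I$ consist of one measured vertex in the component of $v$, and $\mathcal J$ of one excited vertex in the component of $u$.

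In both cases, $\det[T^0]_{\mathcal I\cup\{u\},\mathcal J\cup\{v\}}$ is, up to sign, a monomial in the forest functions $g_a$. So the limit of $P_{\mathcal I\cup\{u\},\mathcal J\cup\{v\}}$ has a simple zero at $\lambda_{\pi(b)}$. The limit of $P_{\mathcal I,\mathcal J}$ vanishes there too. Lemma 2(3) now gives $\rho'_b\to0$.

*Step 4: All poles converge, and $\pi$ is a bijection.* Removing the backward arcs is an output feedback. Therefore

$$S:=(I-A)^{-1}B(I-H)^{-1}=\big(I+[T]_{\mathcal C,\mathcal R}K\big)^{-1}[T]_{\mathcal C,\mathcal R}\ \longrightarrow\ [T^0]_{\mathcal C,\mathcal R}.$$

Let $\chi_A$ and $\chi_H$ be the characteristic polynomials of the networks $A$ and $H$. Then also

$$\chi_A\,\chi_H\prod_{b\text{ forward or backward}}(z-\lambda'_b)=\chi\det\big(I+[T]_{\mathcal C,\mathcal R}K\big)\ \longrightarrow\ \chi^0 .$$

Both sides are monic polynomials of degree $N$. So the roots of the factors on the left tend to the $\lambda_a$, each being taken exactly once. This defines $\pi$ on the forward arcs.

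By Lemma 2(1), the sum of the limiting roots of $\chi_A$ equals the sum of $\lambda_{\pi(b)}$ over the $\mathcal C$-arcs. The $\lambda_a$ are linearly independent over $\mathbb Q$. Hence $\pi$ maps the $\mathcal C$-arcs bijectively onto the labels of those limiting roots. The same holds for $\chi_H$.

Thus $\pi$ is a bijection, and we use it to label the arcs of $G'$. Write $u'_a$ and $v'_a$ for their ends.

*Step 5: All residues converge, and those with weak labels tend to zero.* Fix $m\in\mathcal C$. Let $\mathcal B_m$ be the set of $\mathcal C$-arcs of $G'$ entering $m$, and put $\omega=\max_{b\in\mathcal B_m}|\rho'_b|$, with $\omega=0$ if this set is empty.

We have $(I-A)S=B(I-H)^{-1}$. For small $t$, row $m$ of the right side is holomorphic in the disc at $\lambda_a$, unless $a$ is an $\mathcal R$-arc of $G'$ or a forward arc of $G'$ entering $m$. For every other $a$,

$$\oint_a[S]_{m,\star}=\sum_{b\in\mathcal B_m}\rho'_b\oint_a\frac{[S]_{u'_b,\star}}{z-\lambda'_b}.\tag{4}$$

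All these integrals are bounded.

If $a\in\mathcal B_m$, the row $[T^0]_{u'_a,\mathcal R}$ has no pole at $\lambda_a$, by Lemma 2(2). So the coefficient of $\rho'_a$ in (4) tends to $[T^0]_{u'_a,\mathcal R}(\lambda_a)$, which is nonzero. If $a$ is also weak, all other integrals in (4) tend to zero. Hence

$$\rho'_a=o(1+\omega)\qquad\text{for weak }a\in\mathcal B_m.\tag{5}$$

We claim that $|\mathcal B_m\cap\mathcal F|\le1$ for every $m$. By Step 2 and (F2), $\mathcal B_m\cap\mathcal F\subseteq\mathcal F_{\mathcal C}$.

Let $a\in\mathcal F_{\mathcal C}$, let $m$ be its head in $G$, and suppose that $\mathcal B_m\cap\mathcal F=\emptyset$. Then $\omega\to0$ by (5). For this $a$, the right side of (4) tends to zero and the left side does not. So $a$ is one of the exceptions to (4). It is not an $\mathcal R$-arc of $G'$, by Step 2. Hence it is a forward arc of $G'$ entering $m$.

Consequently, each of the $|\mathcal F_{\mathcal C}|$ heads of $\mathcal F_{\mathcal C}$ in $G$ is entered in $G'$ by an arc with label in $\mathcal F_{\mathcal C}$. There are only $|\mathcal F_{\mathcal C}|$ such labels, so these arcs have distinct heads in $G'$. This proves the claim.

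If $\mathcal B_m\cap\mathcal F=\{a\}$, then (4) for this $a$, together with (5), gives $\rho'_a=O(1)+o(1+\omega)$. In every case $\omega$ is therefore bounded, and the weak residues in $\mathcal B_m$ tend to zero.

So $A$ converges to a matrix without weak poles. Dually, so does $H$, and hence so does $B=(I-A)S(I-H)$. Applying $\oint_a$ to $B$ proves the assertion for the forward arcs. Step 3 covers the backward arcs.

*Step 6: The limit is the forest.* The limiting network has the data $[T^0]_{\mathcal C,\mathcal R}$. It has at most $|\mathcal F|$ arcs with nonzero residue, and none of them is backward. By (F1), these arcs connect any two vertices in the same component of $\mathcal F$. They therefore form a forest with $|\mathcal F|$ arcs and the same components.

Let $\bar g_a$ be the limiting transfer function of one of these arcs. If it is a forward arc, then $\bar g_a=T^0_{v'_au'_a}$. If it is a $\mathcal C$-arc, then $T^0_{v'_ae}=\bar g_aT^0_{u'_ae}\neq0$ for any excited $e$ in its component. The case of an $\mathcal R$-arc is dual.

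Comparing poles shows in each case that $a$ runs from $u'_a$ to $v'_a$ in $\mathcal F$. It then follows that $\bar g_a=g_a$. ∎

### D. Proof of Theorem 2: Location of the Weak Arcs

By Proposition 1 and Lemma 3, both $\Phi$ and $\Phi'$ are embeddings near $x^0$. Their local images $Z$ and $Z'$ are complex manifolds of dimension $2N$ through $\Phi(x^0)=\Phi'(x^0)$.

The Zariski closures of the full images are irreducible of dimension $2N$ and are defined over $\mathbb Q$. By (3) they share a generic point, so they are the same variety. For small $t\neq0$, the point $\Phi(x(t))$ is a smooth point of this variety and lies on both $Z$ and $Z'$. So $Z$ and $Z'$ agree near it.

The analytic set $Z\cap Z'$ thus has dimension $2N$ at $\Phi(x^0)$, and the two germs are equal. We obtain the following property, which is symmetric in the two networks.

> **(T)** If $x$ and $x'$ are close to $x^0$ and $\Phi(x)=\Phi'(x')$, then $d\Phi(x)$ and $d\Phi'(x')$ have the same image.

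**Lemma 5.** *A weak arc $a$ either has the same ends in both networks or is* reversed. *The latter means that it runs from $e$ to $m$ in one network and from $m$ to $e$ in the other, where $(e,m)$ is an arc of $\mathcal F_{\mathcal C}\cap\mathcal F_{\mathcal R}$.*

*Proof.* Write $(u,v)$ and $(u',v')$ for the ends of $a$, write $F$ and $F'$ for the two matrices $F_a$, and put $\lambda=\lambda_a$. Apply (T) at $x^0$ to the variation of $\rho_a$. In (2), the residues at the other weak poles must vanish. This leaves

$$F-\gamma F'=(z-\lambda)D\tag{6}$$

for a constant $\gamma$ and a matrix $D$ as in (2).

Setting $z=\lambda$ shows that $\gamma\ne0$ and that $F$ and $F'$ have the same zero pattern. So $u$ and $u'$ have the same excited ancestors, and $v$ and $v'$ have the same measured descendants.

If $u$ or $u'$ is excited, call that vertex $e$. If both are excited, they coincide. If neither is, let $e$ be an excited vertex with $d(e)=1$ in their component. Then one of the following holds:

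- (i) $u=u'=e$;
- (ii) $d(e)=1$ and $u,u'\in\mathcal C\cup\{e\}$.

Indeed, suppose $e$ has the same excited ancestors as a measured vertex. By (F1), all excited vertices of the component are then ancestors of $e$, which forces $d(e)=1$.

Choose $m$ dually from $v$ and $v'$. Consider the nonzero monomials

$$f=F_{me}=T^0_{mv}T^0_{ue},\qquad f'=F'_{me}=T^0_{mv'}T^0_{u'e}.$$

*Case 1: $f=f'$.* Here $u=u'$ if and only if $v=v'$. Suppose that both pairs differ, so that (ii) and its dual hold. After exchanging the networks if necessary, the last arc $c$ of $\Pi(e,u)$ is not on $\Pi(e,u')$. It must then lie on $\Pi(v',m)$.

The paths from $e$ to $u$ and $u'$ have no arcs inside $\mathcal R$. The paths from $v$ and $v'$ to $m$ have no arcs inside $\mathcal C$. So $c=(e,m)$ and $u=m$.

Since $v\neq u$, the path $\Pi(v,m)$ ends in an arc $c'$ from $\mathcal R$ to $m$. The factor $g_c$ occurs only once in $f'$, so $c'\ne c$. Hence $c'$ is not on $\Pi(v',m)$, and it must lie on $\Pi(e,u')$. Then its tail is $e$, so $c'=c$, a contradiction. Thus $(u,v)=(u',v')$.

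*Case 2: $f\ne f'$.* Now $f/f'$ is nonconstant. So $\gamma=(f/f')(\lambda)$ is transcendental over the field generated by the forest parameters. Consequently no leading terms cancel in $f-\gamma f'$, either at a pole or at infinity.

By (6), $D_{me}$ is nonzero and has every pole of $f$ and of $f'$. Its relative degree is one plus the smaller of their relative degrees.

Compare this with (2). The path $\Pi(e,m)$ must exist and contain all arcs occurring in $f$ and $f'$, so it contains $u,v,u',v'$. Number its vertices by positions $p=0,\dots,\ell$. The relative degree of $D_{me}$ is at least $\ell$, and that of $f$ is $p(u)+\ell-p(v)$. Therefore

$$p(v)\le p(u)+1,\qquad\text{and likewise}\qquad p(v')\le p(u')+1 .$$

In case (i), the absence of self-loops gives $p(v)=p(v')=1$, contrary to $f\ne f'$. The dual of (i) is excluded in the same way. So $d(e)=d(m)=1$, the path is the single arc $(e,m)$, and $\{(u,v),(u',v')\}=\{(e,m),(m,e)\}$.

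Finally, $e$ and $m$ have the same excited ancestors and the same measured descendants. So $(e,m)$ is the only forest arc entering $m$ and the only one leaving $e$. ∎

**Lemma 6.** *If an arc $a$ is reversed at $(e,m)$, then $(e,m)$ is a private edge of $\mathcal G$.*

*Proof.* By duality, it suffices to exclude an arc $c$ of $G$ from some $s\ne e$ to $m$. Such an arc is weak. It is not reversed, because a reversed arc entering $m$ has tail $e$. So it has the same ends in both networks.

By the symmetry of (T), we may assume that $a$ runs from $e$ to $m$ in $G$ and from $m$ to $e$ in $G'$. Let $g_0$, with pole $\lambda_0$, be the transfer function of the forest arc $(e,m)$.

Obtain $x$ from $x^0$ by giving $a$ a small residue $\varepsilon\neq0$. At $x$, only the arcs of $\mathcal F\cup\{a\}$ are active, and $(e,m)$ is private with module $W=g_0+g_a$. Lemma 1 gives a resplitting into first-order modules $W'$ and $Q$ with $1/W'-Q=1/W$.

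As $\varepsilon\to0$, we have $W'\to g_0$. The pole of $Q$, which is the zero of $W$, tends to $\lambda_a$, and its residue tends to zero. The resplitting is thus a point $x'$ near $x^0$ with $\Phi'(x')=\Phi(x)$. Let $T$ and $T'$ be the transfer matrices at these two points. Then $T_{mm}=1$, and

$$T'_{mm}=\frac1{1-W'Q}=1+WQ=1+\frac{\eta}{(z-\lambda_0)(z-\lambda_a)}=:\varphi(z),\qquad\eta\neq0.$$

Moreover, $[T']_{s,\mathcal R}=[T]_{s,\mathcal R}$ by Lemma 1(1).

Vary $\rho'_c$ at $x'$. Row $m$ of the resulting variation of the data is $\varphi\,[T]_{s,\mathcal R}/(z-\lambda_c)$. By (T), the whole variation is also produced by some $\dot x$ at $x$.

For small $\varepsilon$, taking residues gives $\dot\rho_b=0$ for weak $b\notin\{a,c\}$, and $\dot\rho_c=\varphi(\lambda_c)$. Subtract the contribution of $c$. Then a variation of the arcs of $\mathcal F\cup\{a\}$ alone produces

$$[\dot T]_{m,\mathcal R}=\psi\,[T]_{s,\mathcal R},\qquad \psi=\frac{\varphi(z)-\varphi(\lambda_c)}{z-\lambda_c}=\eta'\,\frac{z-\lambda_0-\lambda_a+\lambda_c}{(z-\lambda_0)(z-\lambda_a)},\tag{7}$$

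with $\eta'\ne0$. This is impossible in each of three cases.

- If $s$ is in another component than $m$, choose an excited ancestor $e'$ of $s$. Then $\dot T_{me'}=0$, whereas $\psi T_{se'}\ne0$.
- If $s$ is excited and in the same component, then $\dot T_{ms}=\psi$ has relative degree one. But $\Pi(s,m)$ has at least two arcs, so $\dot T_{ms}=O(z^{-2})$.
- If $s$ is measured and in the same component, it is a proper descendant of $m$. Then $T_{se}$ has a forest pole other than $\lambda_0$, and $\psi$ does not vanish there. But $\dot T_{me}=\dot W$ has poles only at $\lambda_0$ and $\lambda_a$. ∎

**End of the proof of Theorem 2.** By Lemmas 5 and 6, the arcs of $G$ and $G'$ have the same ends, except for reversals on private edges.

Consider a private edge $(e,m)$ that carries a reversal, and let $g_0$ be the transfer function of its forest arc. At $x(t)$, the numerator of $G_{me}$ tends to a nonzero constant times $\prod(z-\lambda_a)$, taken over the weak arcs from $e$ to $m$. Also, $\Psi\to1/g_0$.

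Hence the expansion in Lemma 1 has one term $h_a$ for each weak arc $a$ between $e$ and $m$. Its pole tends to $\lambda_a$, and its residue tends to zero.

Choose $\mathcal S$ in (1) to consist of the weak arcs that run from $m$ to $e$ in $G'$. The new forward module tends to $g_0$, and its poles tend to $\lambda_0$ and to the $\lambda_a$ with $a\notin\mathcal S$.

Doing this on every such edge gives a resplitting of $G$ with the same arcs as $G'$ and with parameters $x''(t)\to x^0$. Lemma 1 and (3) give $\Phi'(x''(t))=\Phi'(x'(t))$. Since $\Phi'$ is injective near $x^0$, we conclude that $x'(t)=x''(t)$. So $G'$ is a resplitting of $G$. ∎

### E. Proof of Theorem 1

*Sufficiency.* By Theorem 2, for almost all $\theta_0$, any model in $\mathcal M$ with the same data is a resplitting. It respects the prescribed orders only if $|\mathcal S|=n_{em}$ on every private edge. This leaves

$$\binom{n_{me}+n_{em}-1}{n_{em}}$$

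choices on that edge. The number is one exactly when $n_{me}=1$ or $n_{em}=0$, which is condition (c).

*Necessity.* If (a) fails, a scaling at a hidden vertex changes its incident modules. It preserves the data, $\chi$ and all denominators.

If a vertex is not reachable from $\mathcal R$, then every edge incident to it has an unreachable tail. The module of such an edge does not affect the data and can be perturbed within the open set $\Theta$. A vertex that does not reach $\mathcal C$ is treated dually. So (b) is necessary.

Suppose that (c) fails at $(e,m)$. Choose all $N$ poles real, distinct and in $(-1,1)$. Give one pole of $G_{me}$ the residue $1$, and give all other poles in the network small nonzero real residues. This describes a nonempty open subset of $\Theta$.

On this set, the poles of $\Psi$ are real, simple and close to the other chosen poles of $G_{me}$ and $G_{em}$, and their residues are small. All pairs (1) are then real and stable, and they give the same $\chi$. At least two of them have $|\mathcal S|=n_{em}$. So uniqueness fails on a set of positive measure. ∎

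### F. Proof of Theorem 3

Let $h$ be the number of hidden vertices. The data are determined by their first $2N$ Markov parameters, so we may view them as a polynomial map of the parameters. At a generic point the scalings form an orbit of dimension $h$, because each hidden vertex is connected to a non-hidden one. By the constant rank theorem, it suffices to prove that this map has generic rank at least $2N-h$.

Use the arcs of Appendix B. We enlarge a set $\mathcal H$ of arcs, starting from the empty set, while maintaining two properties:

- each arc of $\mathcal H$ lies on a walk from $\mathcal R$ to $\mathcal C$ within $\mathcal H$;
- the generic rank for the network $\mathcal H$ is at least $2|\mathcal H|$ minus the number of hidden vertices that it touches.

Suppose that some arc is missing from $\mathcal H$. By (b), there is a nonempty walk of arcs outside $\mathcal H$ whose initial vertex $u$ is excited or touches $\mathcal H$, and whose final vertex $v$ is measured or touches $\mathcal H$. Take a shortest one, with $\ell$ arcs. Its $\ell-1$ interior vertices are distinct, hidden and untouched by $\mathcal H$. Adding it preserves the first property.

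Give the new arcs generic poles $\lambda_1,\dots,\lambda_\ell$ and the residues $t,1,\dots,1$. As $t\to0$, the derivatives of the data with respect to the old parameters tend to those of the network $\mathcal H$. The derivative with respect to $t$, and the derivatives with respect to the $\lambda_i$ divided by $t$, tend to

$$f=\frac{[T]_{\mathcal C,v}[T]_{u,\mathcal R}}{\prod_i(z-\lambda_i)},\qquad \frac f{z-\lambda_1},\ \dots,\ \frac f{z-\lambda_\ell},$$

where $T$ belongs to $\mathcal H$.

The numerator of $f$ is generically nonzero by the first property, and the old derivatives have no poles at the $\lambda_i$. Inspecting the double poles, and then the simple poles, shows that these $\ell+1$ functions are linearly independent modulo the old derivatives.

The rank thus grows by at least $\ell+1=2\ell-(\ell-1)$, which preserves the second property. When $\mathcal H$ contains all arcs, we obtain the bound $2N-h$. ∎

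### G. Proof of Theorem 4

Condition (a) requires one signal per vertex. In an exceptional component with only two signals, (b) forces one vertex to be only excited and the other to be only measured. This violates (c). The lower bound follows.

After Step 1 of Algorithm 1, condition (a) holds and every vertex is reachable from $\mathcal R$. Every excited vertex has an out-neighbor, and that out-neighbor is measured. So (b) holds too.

If $(s,m)$ violates (c), then $m$ lies in the strongly connected component of $s$. Step 2 therefore only changes the vertex chosen in that component, and (a) and (b) are preserved.

Since $s\in\mathcal N_m^+$, the only edge leaving $m$ that can now be private is $(m,s)$. If it violates (c), then $s$ and $m$ have no other neighbors and both orders are at least two. The component is then exceptional, and Step 3 removes the violation with one additional sensor.

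Strongly connected components can be computed in linear time, and the remaining steps only inspect neighbor sets. ∎
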